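# An exponentially wide gapless superfluid phase with spin-dependent disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two dimensional attractive Hubbard model with spin-dependent disorder has a gapless superfluid phase in the thermodynamic limit of inhomogeneous Bogoliubov-de Gennes theory. At weak attraction $U$ and away from half filling, the real self-consistent solution of lowest energy has long-range pairing order and no spectral gap whenever the disorder strength obeys $C\Delta_0\le V\le U^{30}\Delta_0^{1/2}$. Here $\Delta_0$ is the clean gap and the hopping is the energy unit. The ratio of the two ends of this window grows exponentially in $1/U$, whereas Abrikosov-Gorkov theory gives a ratio of about 1.05. We also prove that the average magnitude of the pairing field is nonzero at every disorder strength. The pairing and Hartree fields are self-consistent on every site.

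**Introduction:** How much disorder a paired state can tolerate is an old question in superconductivity, and one that ultracold atoms can now address. A potential that acts equally on both spins leaves the gap essentially intact [1], even when the pairing becomes very inhomogeneous [2]. Spin-dependent scattering breaks pairs. Abrikosov and Gorkov (AG) found that it closes the gap shortly before it destroys the order [3].

Jiang *et al.* [4] solved the Bogoliubov-de Gennes (BdG) equations numerically for the attractive Hubbard model with spin-dependent site energies. On $24\times24$ lattices they found a gapless superfluid over a wider range of disorder than a uniform pairing field allows. Nanguneri *et al.* [5] extended this study to finite temperature and to random hopping.

Analytical work has focused on rare regions. Balatsky and Trugman [6] argued that they make any superconductor with magnetic impurities gapless. The resulting tails of the density of states have been computed by instanton and optimal fluctuation methods [7–9], in some cases with self-consistent corrections to the pairing field. Rare clean regions have likewise been argued to sustain pairing beyond the AG critical point [10]. To our knowledge, none of these works controls the nonlinear equations in an infinite sample or shows that long-range order survives there. The difficulty is that the regions which close the gap can also reverse the sign of the pairing field.

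In this paper we prove that the two properties coexist, for the disorder distributions of Ref. [4], over a window that becomes arbitrarily wide at weak coupling. The main tool is a local sum-of-squares identity for the BdG energy. It is related to the concavity argument by which Bach, Lieb and Solovej solved the clean problem [11], and it makes a Peierls argument [12] possible even when $V\gg\Delta_0$.

**Model and Methodology:** On a periodic square lattice of $N=L^2$ sites, consider

$$\hat H=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{i\sigma}(\epsilon_{i\sigma}-\mu)n_{i\sigma},\qquad U>0.$$

The $\epsilon_{i\uparrow}$ are independent and uniform on $[-V,V]$. The $\epsilon_{i\downarrow}$ either vanish or are independent copies of them.

Fix $0<|\mu_0|<4$ and put $\xi_k=-2\cos k_x-2\cos k_y-\mu_0$, also regarded as an operator $\xi$. Let $\langle\cdot\rangle_k$ be the Brillouin zone average, $E_\nu=(\xi^2+\nu^2)^{1/2}$ and $E=E_{\Delta_0}$. The clean gap and density are defined by

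$$\langle 1/E\rangle_k=2/U,\qquad n_0=1-\langle\xi/E\rangle_k, \tag{1}$$

and we set $\mu=\mu_0-Un_0/2$. The density of states of $\xi$ is smooth near zero, with value $\rho_0>0$, so

$$1/U=\rho_0\ln(1/\Delta_0)+O(1). \tag{2}$$

Let $\Psi_i=(c_{i\uparrow},c^\dagger_{i\downarrow})$ and $\Gamma_{ab}=\langle\Psi_b^\dagger\Psi_a\rangle$. A quasi-free state is specified by $R=1-2\Gamma$, with $-1\le R\le1$. We take $R$ real and symmetric. With $\Delta_i=-U\langle c_{i\downarrow}c_{i\uparrow}\rangle$, the mean field is

$$\Phi_i=\begin{pmatrix}-U(\langle n_{i\downarrow}\rangle-n_0/2)&\Delta_i\\ \Delta_i&U(\langle n_{i\uparrow}\rangle-n_0/2)\end{pmatrix}=f_0+f_1\tau_1+f_3\tau_3 .$$

The BdG matrix is $H(R)=\xi\tau_3+W+\Phi$, where $W={\rm diag}(\epsilon_\uparrow,-\epsilon_\downarrow)$. By Wick's theorem the energy is, up to a constant,

$$\mathcal E(R)=\sum_ie_i(R),\qquad e_i=-\tfrac12{\rm tr}\,[(\xi\tau_3+W)R]_{ii}-\frac{f_1^2+f_3^2-f_0^2}{U}.$$

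A *ground state* is a minimizer of $\mathcal E$ over real $R$. First-order optimality gives $R={\rm sgn}\,H(R)$ off the kernel of $H(R)$. These are the zero temperature BdG equations of Ref. [4].

For two states $R$ and $S$, write $\delta R=R-S$ and $\delta\Phi=\delta f_0+\varphi$, with $\varphi$ traceless and $|\varphi|^2=\delta f_1^2+\delta f_3^2$. Then $\delta f_{1,3}=\frac U4{\rm tr}\,\tau_{1,3}\delta R_{ii}$, $\delta f_0=-\frac U4{\rm tr}\,\delta R_{ii}$, and

$$e_i(R)-e_i(S)=-\tfrac12{\rm tr}\,[H(S)\delta R]_{ii}-(|\varphi_i|^2-\delta f_{0,i}^2)/U. \tag{3}$$

The flip $R\to\tau_3R\tau_3$ reverses $\Delta_i$ and preserves every $e_i$.

Constants $c,C>0$ depend only on $\mu_0$, and $U$ is small. We send $L\to\infty$ at fixed $U$, so differences between smooth momentum sums and integrals can be absorbed in the errors below. The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the Hilbert-Schmidt or $\ell^2$ norm. Lattice distances use the maximum norm.

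**Results:** We first state the theorem and then prove it in six steps.

**Theorem.** *There are $U_0,C_*,v_*>0$, depending only on $\mu_0$, with the following property. Let $U<U_0$, and let $L\to\infty$ through multiples of an integer $\ell(U)$. Each statement below holds for all ground states, with probability tending to one.*

*(a) If $V\le U^{30}\Delta_0^{1/2}$, there is a single sign $s=\pm1$ such that*

$$\frac1N\sum_i(\Delta_i-s\Delta_0)^2\le U\Delta_0^2 .$$

*Moreover, $|N_\uparrow-N_\downarrow|\le U\Delta_0N$.*

*(b) If $V\ge C_*\Delta_0$, any given open subinterval of $(-v_*,v_*)$ contains at least $c_1N$ eigenvalues of $H(R)$, with $c_1>0$ independent of $L$.*

*(c) For every $V$, $N^{-1}\sum_i|\Delta_i|\ge c_2$, with $c_2>0$ independent of $L$.*

Part (a) and the Schwarz inequality give off-diagonal long-range order:

$$N^{-2}\sum_{ij}\langle c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c_{j\downarrow}c_{j\uparrow}\rangle\ge(1-\sqrt U)^2\Delta_0^2/U^2 .$$

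The ground state is therefore a gapless superfluid throughout

$$C_*\Delta_0\le V\le U^{30}\Delta_0^{1/2}. \tag{4}$$

*1. Geometry of the Fermi surface.* Let $|q|$ denote the distance from $q$ to $2\pi\mathbb Z^2$.

**Lemma 1.** *There are $v_*,\gamma>0$ such that, for $|v|,|v'|\le v_*$ and $0<y\le v_*$,*

$$\big\langle \mathbf 1(|\xi_k+v|\le y,\ |\xi_{k+q}+v'|\le y)\big\rangle_k\le Cy\,(y/r)^\gamma,\qquad r=|q|+|v-v'| .$$

*Proof.* Choose $v_*$ so that the level sets of $\xi$ within $4v_*$ of zero are regular, contractible analytic curves. They share a center of symmetry. On a level curve $k(s)$ within $2v_*$ of zero, consider

$$g(s)=[\xi_{k(s)+q}-\xi_{k(s)}+v'-v]/r .$$

Together with their limits as $r\to0$, these functions form a compact family of analytic functions.

No member vanishes identically. For $q=0$ it is $\pm1$. For $q\ne0$, vanishing would make a translate of one level curve equal to another, which the common center forbids. The limits are $\hat q\cdot\nabla\xi+{\rm const}$, and $\hat q\cdot\nabla\xi$ takes both signs on the curve if $\hat q\neq0$.

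By compactness, $\max_{j\le j_0}|g^{(j)}(s)|\ge c$ for some fixed $j_0\ge1$. The van der Corput sublevel estimate [13] says that $|g^{(j)}|\ge c$ on an interval implies $|\{|g|\le z\}|\le Cz^{1/j}$ there. Apply it with $z=2y/r$ and integrate over the levels within $y$ of $-v$. ∎

One consequence is

$$\kappa(q):=\big\langle(E_k^{-1/2}-E_{k+q}^{-1/2})^2\big\rangle_k\ge c\min(1,|q|^2/\Delta_0^2). \tag{5}$$

Indeed, if $|q|/\Delta_0$ exceeds a large constant, Lemma 1 shows that $|\xi_{k+q}|>4\Delta_0$ on half of the shell $|\xi_k|\le\Delta_0$. Hence $\kappa(q)\ge c$. For smaller $q$, use $\kappa(nq)\le n^2\kappa(q)$, which follows from the triangle inequality.

*2. A screened reference state.* We measure a diagonal potential by the translation invariant norm

$$\|W\|_*=\sup_{\nu\ge\Delta_0}(\nu/\Delta_0)^{1/2}\,\|E_\nu^{-1/2}WE_\nu^{-1/2}\| .$$

Put $H_0=\xi\tau_3+\Delta_0\tau_1$ and $S_0=H_0/E$. Let $0<\eta\le U^{28}$ and $\zeta=\eta/U^3$. Primes on $H$ and $e_i$ mean that $W$ is replaced by a potential $W'$.

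**Lemma 2.** *If $\|W'\|_*\le C\eta$, there is a real diagonal $\widetilde W$ such that $H_*=H_0+\widetilde W$ is invertible, $S={\rm sgn}\,H_*$ has zero trace, and*

$$\|H'(S)-H_*\|\le U\zeta\Delta_0,\qquad |H_*|\ge(1-U\zeta)E,\qquad\|(S-S_0)|i\rangle\|_2^2\le\zeta\Delta_0 . \tag{6}$$

*Proof.* Suppose first that $\eta':=\|\widetilde W\|_*\le C\eta/U$. Put $\nu^2=\omega^2+\Delta_0^2$ and $G=(H_0-i\omega)^{-1}$. Since $E_\nu^{1/2}GE_\nu^{1/2}$ is unitary, the Neumann series gives

$$(H_*-i\omega)^{-1}=G+E_\nu^{-1/2}K_\omega E_\nu^{-1/2},\qquad\|K_\omega\|\le2\eta'(\Delta_0/\nu)^{1/2}.$$

The terms beyond first order contribute at most $2\eta'^2\Delta_0/\nu$ to $K_\omega$. The series also shows that $H_0+t\widetilde W$ is invertible for $0\le t\le1$, so ${\rm Tr}\,S={\rm Tr}\,S_0=0$.

Insert the expansion into

$$S=\frac1\pi\int(H_*-i\omega)^{-1}d\omega,\qquad |H_*|^{-1}=\frac1\pi\int(H_*-i\omega)^{-1}(H_*+i\omega)^{-1}d\omega .$$

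Using $E_\nu\ge\max(E,\nu)$ and $\langle1/E_\nu\rangle_k\le\min(3/U,1/\nu)$, we obtain

$$\|E^{1/2}|H_*|^{-1}E^{1/2}-1\|\le C\eta',\qquad\|(S-S_0)|i\rangle\|_2\le C\eta'U^{-3/2}\Delta_0^{1/2}.$$

These give the last two bounds in (6).

The terms beyond first order change $S_{ii}$ by at most $C\eta'^2\Delta_0/U^2$. In the first-order term, replace $G$ by

$$\widetilde G=(\xi\tau_3+i\omega)/(\xi^2+\omega^2+4\Delta_0^2).$$

Since $|G-\widetilde G|\le C\Delta_0/(\nu E_\nu)$ at each momentum, this changes $S_{ii}$ by at most $C\eta'\Delta_0/U$. Thus

$$(S-S_0)_{ii}=-{\rm diag}(\chi_1*\widetilde W_1,\ \chi_2*\widetilde W_2)_i+O(\eta'\Delta_0/U),$$

where $\chi_p(j)=\pi^{-1}\int\widetilde G_{pp}(j)^2\,d\omega$ is real. Parseval's identity and (1) give

$$\|\chi_p\|_{\ell^1}\le\langle1/E_{2\Delta_0}\rangle_k\le2/U-c .$$

Now define $\widetilde W$ by the linear equations

$$\widetilde W_1=W_1'+\tfrac U2\chi_2*\widetilde W_2,\qquad\widetilde W_2=W_2'+\tfrac U2\chi_1*\widetilde W_1 .$$

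They are a contraction in $\|\cdot\|_*$ with ratio $1-cU$, so indeed $\eta'\le C\eta/U$. They cancel the linear Hartree terms in $H'(S)-H_*$. What remains is $O(\eta'\Delta_0)$, which proves the first bound. ∎

*3. A local energy inequality.* Take $S$ from Lemma 2 and let $R$ be any state. For a cutoff $0\le\theta_i\le1$ define

$$X(\theta)=\sum_i\theta_i^2[e_i'(R)-e_i'(S)],\qquad I(\theta)=\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2+\zeta\Delta_0^2\|\theta\|_2^2 .$$

The quantity $X$ is linear in $\theta^2$. Put $\psi_i=(\Delta_0+\delta f_1,\delta f_3)$ and $\psi^0=(\Delta_0,0)$. By (6), the first component of $\psi_i$ is within $U\zeta\Delta_0$ of $\Delta_i$. A bar denotes the average with weight $\theta^2$, and $Q^2=\overline{|\psi|^2}$. Let $a=\lceil1/\Delta_0\rceil$.

**Lemma 3.** *There is a constant $C_1$ such that $T(\theta):=X(\theta)+C_1I(\theta)\ge I(\theta)$ and*

$$\|\theta\|_2^2\big[\overline{\delta f_3}^{\,2}+(Q-\Delta_0)^2+\overline{\delta f_0^2}\big]\le CT(\theta). \tag{7}$$

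*For $m\ge1$ and displacements $|z|\le3ma$,*

$$\sum_i|\theta^2_{i+z}\varphi_{i+z}-\theta_i^2\varphi_i|^2\le Cm^2T(\theta). \tag{8}$$

*Proof.* Start from (3). Replacing $H'(S)$ by $H_*$ costs at most $C\zeta\sum\theta^2(\Delta_0^2+|\varphi|^2+\delta f_0^2)$. Replacing $\theta^2H_*$ by $\theta H_*\theta$ in the trace costs $CI$, because $\theta_i^2+\theta_j^2-2\theta_i\theta_j=(\theta_i-\theta_j)^2$.

Put $M=|H_*|$ and $Z=\theta R-S\theta$. Expanding a square gives the exact identity

$$-2\,{\rm Tr}\,\theta H_*\theta R=\|M^{1/2}Z\|_2^2+{\rm Tr}\,\theta M\theta(1-R^2)-2\,{\rm Tr}\,\theta^2M. \tag{9}$$

Also ${\rm Tr}\,\theta H_*\theta S={\rm Tr}\,\theta^2M+O(I)$. Taking $R=S$ in (9) therefore shows

$$\|M^{1/2}[\theta,S]\|_2^2\le CI. \tag{10}$$

Next, $Z_{ii}=\theta_i\delta R_{ii}$ gives ${\rm Tr}\,\theta\varphi Z=\frac4U\sum\theta^2|\varphi|^2$. By the gap equation, $\|E^{-1/2}\theta\varphi\|_2^2$ has the same value. Hence

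$$\|E^{1/2}Z\|_2^2=\|Y\|_2^2+\tfrac4U\sum\theta^2|\varphi|^2,\qquad Y=E^{1/2}Z-E^{-1/2}\theta\varphi .$$

The last sum cancels the negative interaction term in (3). With $P={\rm Tr}\,\theta E\theta(1-R^2)\ge0$ and (6), we find

$$X\ge\tfrac15(\|Y\|_2^2+P)+\sum\theta^2\delta f_0^2-CI-C\zeta\sum\theta^2|\varphi|^2. \tag{11}$$

To control the amplitude, write

$$\theta R=E^{-1}(H_0+\varphi)\theta+E^{-1/2}Y+(S-S_0)\theta$$

and apply a plane wave $\langle k|$. Let $\beta^2=2\|\theta\|_2^2/N$. The left side has squared norm $\beta^2-p_k$, where $p_k\ge0$ and $\sum_kE_kp_k=P$. The first term on the right has norm $\beta F_k/E_k$, where $F_k^2=\xi_k^2+2\xi_k\overline{\delta f_3}+Q^2$. Therefore

$$\beta|F_k/E_k-1|\le p_k^{1/2}+E_k^{-1/2}\|\langle k|Y\|_2+\|\langle k|(S-S_0)\theta\|_2 .$$

Square this, multiply by $E_k$, and sum over $|\xi_k|\le\Delta_0$. This shell has at least $cN\Delta_0$ points, and $\xi_k$ is nearly uniformly distributed on it. There we have

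$$F_k^2-E_k^2=2\xi_k\overline{\delta f_3}+Q^2-\Delta_0^2,\qquad F_k+E_k\le C(Q+\Delta_0),\qquad|\overline{\delta f_3}|\le Q .$$

It follows, using (6), that

$$\|\theta\|_2^2\big[\overline{\delta f_3}^{\,2}+(Q-\Delta_0)^2\big]\le C(\|Y\|_2^2+P+I).$$

Since $\overline{|\varphi|^2}\le2(Q^2+\Delta_0^2)$, this lets us absorb the last term of (11). We obtain $T\ge I$, the bound $\|Y\|_2^2+P\le CT$, and (7).

For (8), put $g=\theta^2\varphi$. The definition of $Y$ and (10) give

$$\theta\,\delta R\,\theta=E^{-1}g+E^{-1/2}Y',\qquad\|Y'\|_2^2\le CT .$$

The left side is Hermitian. Subtracting the adjoint in momentum space and dividing by $E_k^{-1/2}+E_{k'}^{-1/2}$ gives

$$|E_k^{-1/2}-E_{k'}^{-1/2}|\,\|g_{kk'}\|_2\le\|Y'_{kk'}\|_2+\|Y'_{k'k}\|_2 .$$

Thus $\sum_q\kappa(q)|\hat g_q|^2\le CT$, and (5) implies (8). ∎

Tile the lattice by *$m$-cells*, which are squares $x$ of side $ma$, with $\zeta m^2\le1$. Let $\hat x$ be $x$ together with its eight neighbors. Define

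$$d_x=\min_{s=\pm1}\sum_{i\in\hat x}|\psi_i-s\psi^0|^2,\qquad o_x=\sum_{i\in\hat x}|\psi_i-{\rm mean}_{\hat x}\psi|^2 ,$$

and let $s_x$ be a minimizing sign.

**Lemma 4.** *There is a constant $C_2$ such that, for any family of $m$-cells with $\theta=1$ on every $\hat x$,*

$$\sum_x\big[o_x+(d_x-C_2)_+\big]\le Cm^2T(\theta).$$

*Proof.* Averaging (8) over $z$ bounds $\sum o_x$. Let $\theta_x$ equal one on $x$ and fall linearly to zero at the edge of $\hat x$, so that $I(\theta_x)\le C$. The $\theta_x^2$-weighted variance of $\psi$ is at most $o_x/\|\theta_x\|_2^2$. Hence (7) gives $d_x\le C[T(\theta_x)+o_x]$.

Let $\mathcal D$ be the set of cells with $X(\theta_x)>C_3$, and split

$$\theta^2=\tfrac1{18}\sum_{x\in\mathcal D}\theta_x^2+\theta'^2,\qquad\theta'=\theta\Big(1-\tfrac1{18}\sum_{x\in\mathcal D}\theta_x^2\Big)^{1/2}. \tag{12}$$

At most nine of the $\theta_x$ overlap, so $I(\theta')\le2I(\theta)+C|\mathcal D|$. Linearity and $X(\theta')\ge-C_1I(\theta')$ give

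$$\sum_{x\in\mathcal D}X(\theta_x)\le CT(\theta)+C|\mathcal D| .$$

For large $C_3$, the last term is absorbed on the left. Cells outside $\mathcal D$ have $T(\theta_x)\le C$, and the claim follows. ∎

*4. The sign of a block.* Fix an integer $m_0$ with $m_0^2\ge C_2+1$. Let $b$ be the smallest multiple of $4m_0$ above $U^{-3}$, and take $\eta=U^{28}$. Then $\zeta b^8\le1$. Tile the lattice by *blocks* of side $\ell=b^4a$. Blocks are adjacent if they share an edge or a corner.

The *core* of a block $B$ consists of the sites within $\ell/2$ of it. We divide the core outside $B$ into $b^3/2$ concentric square *rings* of width $ba$. Let $\theta_B$ equal one within $3\ell/4$ of $B$ and fall linearly to zero at distance $\ell$, so that $I(\theta_B)\le C$. Call $B$ *calm* if $X(\theta_B)\le b^{7/2}$, and *rough* otherwise.

**Lemma 5.** *Each calm block has a sign $s_B$, and adjacent calm blocks have the same sign. Moreover,*

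$$\sum_{i\in B}|\psi_i-s_B\psi^0|^2\le Cb^{-1/2}\Delta_0^2\ell^2, \tag{13}$$

*and at least one of its rings satisfies*

$$\sum_{i\in{\rm ring}}|\psi_i-s_B\psi^0|^2\le Cb^3. \tag{14}$$

*Proof.* Call two neighboring $m_0$-cells with opposite signs a *wall*. For such a pair $d_x+d_{x'}\ge2m_0^2$. By Lemma 4, the core contains at most $Cb^{7/2}$ walls.

Lemma 4 with $m=b$ shows that the sum of ${\rm dist}(\psi_i,\{\pm\psi^0\})^2$ over the core and its neighboring cells is at most $Cb^6$. For an $m_0$-cell,

$$d_x\le C\Big[o_x+\sum_{i\in\hat x}{\rm dist}(\psi_i,\{\pm\psi^0\})^2\Big].$$

Hence $\sum d_x\le Cb^6$ over the $m_0$-cells of the core.

The core is $2b^4/m_0$ cells across, so all but a fraction $Cb^{-1/2}$ of its rows and columns contain no wall. These rows and columns cross one another and so share a sign, which we call $s_B$. The same crossing argument in the overlap of two cores shows that adjacent calm blocks agree. At most $Cb^{15/2}$ cells have the wrong sign, which gives (13).

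By averaging, some ring contains at most $Cb^{1/2}$ walls and has $\sum d_x\le Cb^3$. It consists of $b/m_0$ concentric loops of cells, so one loop has no wall. That loop meets a wall-free row and therefore has sign $s_B$.

Every cell of the ring is joined to this loop, within the ring, by at most $2b$ steps. A cell of the wrong sign is thus within $2b$ steps of a wall in the ring. There are at most $Cb^{5/2}$ such cells, and (14) follows. ∎

*5. Long-range order.* Assume $V\le U^{30}\Delta_0^{1/2}$. Call $B$ *bad* if $\|W\mathbf 1_B\|_*>2\eta$. These events are independent.

We use the matrix Hoeffding inequality [14]: independent centered Hermitian $d\times d$ matrices with $A_i^2\le D_i^2$, for fixed $D_i$, obey

$$\mathbb P\Big(\big\|\sum_i A_i\big\|\ge y\Big)\le2d\exp\Big(-y^2\big/8\big\|\sum_i D_i^2\big\|\Big).$$

For each spin take $A_i=\epsilon_{i\sigma}E_\nu^{-1/2}|i\rangle\langle i|E_\nu^{-1/2}$ with $i\in B$. These act on a space of dimension $\ell^2$, and $\|\sum D_i^2\|\le3V^2/(U\nu)$. It suffices to take $y=\eta(\Delta_0/\nu)^{1/2}$ for the $O(1/U)$ dyadic values of $\nu$ between $\Delta_0$ and $1$. For larger $\nu$ the bound $V/\nu$ is enough. By (2),

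$$\mathbb P(B\text{ is bad})\le CU^{-1}\ell^2e^{-1/(24U^3)}\le\Delta_0^{100}. \tag{15}$$

Let $W'$ equal $W$ on good blocks and zero on bad ones. The map $u\mapsto(\theta_Bu)_B$ is bounded. It is also bounded in the norm $\|E_\nu u\|_2$, because $\sum_B\|[\xi,\theta_B]u\|_2^2\le C\Delta_0^2\|u\|_2^2$. Interpolation gives $\sum_B\theta_BE_\nu\theta_B\le CE_\nu$. Summing the form bounds of the good blocks then gives $\|W'\|_*\le C\eta$, so Lemmas 2–5 apply.

Now let $R$ be a ground state. Let $\mathcal C$ be a union of connected components of rough blocks, and let $\partial\mathcal C$ be the calm blocks adjacent to it. A *region* is a component of the complement of $\mathcal C$ under edge adjacency. Call $\mathcal C$ *admissible* if, within each region, all blocks of $\partial\mathcal C$ have one sign.

**Lemma 6.** *An admissible set of $n$ blocks has at least $\Delta_0^2n$ bad blocks within two block steps of it.*

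*Proof.* For $B\in\partial\mathcal C$, let $u_B$ equal one inside the ring of (14) and fall linearly to zero across it. Put

$$u=\max(\mathbf 1_{\mathcal C},\max_Bu_B),\qquad\theta_{\rm in}=\sin(\pi u/2),\qquad\theta_{\rm out}=\cos(\pi u/2).$$

Then $u=1$ on $\mathcal C\cup\partial\mathcal C$, and the squared gradients of both cutoffs sum to at most $Cnb^3$.

Let $O_i=1$ in regions of positive sign and $O_i=\tau_3$ in regions of negative sign. Consider

$$R'=\theta_{\rm out}ORO\,\theta_{\rm out}+\theta_{\rm in}S\,\theta_{\rm in}.$$

This is a real state. Neighboring sites with $u<1$ lie in the same region, so the flips cost no hopping energy. The mean fields of $R'$ are convex combinations of those of $ORO$ and $S$, and the $f_0^2$ term is convex. Therefore

$$\mathcal E(R')-\mathcal E(R)\le-\sum_i\theta_{\rm in}^2[e_i(R)-e_i(S)]+\frac1U\sum_i\theta_{\rm in}^2\theta_{\rm out}^2|\tilde\varphi_i|^2+Cnb^3,$$

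where $\tilde\varphi$ is the traceless part of $\Phi(ORO)-\Phi(S)$.

A site with $0<u<1$ lies in the ring of a block $B$ of its own region. There $|\tilde\varphi_i|\le|\psi_i-s_B\psi^0|+2U\zeta\Delta_0$. By (14), the middle term is at most $Cnb^3/U$. If $n_{\rm bad}$ is the number of bad blocks within two steps, minimality gives

$$X(\theta_{\rm in})\le Cnb^3/U+2V\ell^2n_{\rm bad}.$$

On the other hand, split $\theta_{\rm in}^2$ as in (12), using the $\theta_B$ with $B\in\mathcal C$. These blocks are rough, so

$$X(\theta_{\rm in})\ge nb^{7/2}/18-Cnb^3 .$$

Since $b^{1/2}\ge U^{-3/2}$, we conclude that $2V\ell^2n_{\rm bad}\ge nb^{7/2}/20$. The claim follows because $V\le\Delta_0^{1/2}$ and $b$ is polynomial in $1/U$. ∎

Call a rough component *small* if its diameter is below $L/10$, and *large* otherwise. For a finite connected subset of $\mathbb Z^2$, the part of its outer boundary in any one region is connected [15]. Small components are therefore admissible.

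Consider two calm blocks that lie in no hole of a small component and are joined by a path avoiding the large components. They have the same sign, since the path can be rerouted along the exterior boundary of each small component it meets. A block adjacent to a large component lies in no such hole, since the hole would then contain the large component. Thus the union of all large components is also admissible.

Call a connected set of $n$ blocks *costly* if at least $\Delta_0^2n$ bad blocks lie within two steps of it. By Lemma 6, every small component is costly. If large components exist, at least one of them is costly.

Fix a block and let $k=\lceil\Delta_0^2n\rceil$. A costly set of size $n$ containing it yields a walk from that block, of length at most $50n$, through $k$ distinct bad blocks. Choosing first the successive distances and then the displacements, we find at most

$$\binom{50n+k}{k}(100n/k+1)^{2k}\le(C\Delta_0^{-2})^{3k}$$

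possible sequences. By (15), such a set exists with probability at most $\Delta_0^{90k}$. In particular, large components are absent with probability tending to one.

A block that belongs to a small component of size $n$, or lies in one of its holes, is within $n$ steps of a costly set of that size. The latter event has total probability at most

$$\sum_n(2n+1)^2\Delta_0^{90\lceil\Delta_0^2n\rceil}\le\Delta_0^{80}.$$

For bounded $n$ these events have finite range of dependence, and the tail of the sum is uniformly small. By the Chebyshev and Markov inequalities, the fraction of such blocks is below $2\Delta_0^{80}$ with probability tending to one.

All other blocks are calm and share one sign. Equation (13), together with $|\Delta_i|\le U/2$ on the exceptional blocks, proves the first bound in (a). For the second, ${\rm Tr}\,S=0$ gives $N_\uparrow-N_\downarrow=\frac2U\sum\delta f_0$. By (7), the mean of $\delta f_0^2$ on a calm block is at most $Cb^{-9/2}\Delta_0^2$. This completes the proof of (a). ∎

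*6. Rare regions.* Assume $V\ge C_*\Delta_0$, with $C_*\ge2$ to be chosen. On $\mathbb Z^2$ put $\xi^\sigma=\xi+v_\sigma$ and $n^F_\sigma=\langle\mathbf 1(\xi^\sigma_k<0)\rangle_k$, where

$$v_\uparrow=C_*\Delta_0/2,\qquad v_\downarrow=-U(n^F_\uparrow-n_0/2)=O(Uv_\uparrow).$$

Let $H_F={\rm diag}(\xi^\uparrow,-\xi^\downarrow)$. The polarized Fermi sea $S_F={\rm sgn}\,H_F$ is self-consistent for the uniform site energies

$$\bar\epsilon_\downarrow=0,\qquad\bar\epsilon_\uparrow=v_\uparrow+U(n^F_\downarrow-n_0/2)\in(0,V).$$

Its Fermi level mismatch is $h=v_\uparrow-v_\downarrow\ge C_*\Delta_0/4$.

**Lemma 7.** *If $C_*$ is large enough, every state differing from $S_F$ by a finite rank operator satisfies $\sum_i\|\delta\Phi_i\|^2\le C\,\delta\mathcal E$, where $\delta\mathcal E$ is its excess energy in these uniform potentials.*

*Proof.* Decompose $\delta\Gamma$ using the positive and negative subspaces of $H_F$. From $\Gamma^2\le\Gamma$ we have $\delta\Gamma^2\le\delta\Gamma^{++}-\delta\Gamma^{--}$. Hence

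$$\mathcal K:={\rm Tr}\,H_F\delta\Gamma={\rm Tr}\,|H_F|(\delta\Gamma^{++}-\delta\Gamma^{--})\ge{\rm Tr}\,|H_F|\delta\Gamma^2 .$$

With $\alpha_i=\langle c_{i\downarrow}c_{i\uparrow}\rangle$, the excess energy is

$$\delta\mathcal E=\mathcal K-U\sum_i(\delta n_{i\uparrow}\delta n_{i\downarrow}+|\alpha_i|^2).$$

The Schwarz inequality in momentum space gives

$$\sum_i|\alpha_i|^2\le J\mathcal K,\qquad J=\sup_q\big\langle(|\xi_k^\uparrow|+|\xi^\downarrow_{k+q}|)^{-1}\big\rangle_k .$$

Where both energies are below $h$, Lemma 1 bounds the contribution to $J$ by a dyadic sum $C\sum_j2^{-j\gamma}$. Elsewhere, put $y_1=\max(|\xi_k^\uparrow|,h)$ and $y_2=\max(|\xi^\downarrow_{k+q}|,h)$. The integrand is then at most $1/(4y_1)+1/(4y_2)+2h/y_1^2$. By (2),

$$J\le\rho_0\ln(1/h)+C\le1/U-\rho_0\ln(h/\Delta_0)+C. \tag{16}$$

We next show that

$$\sum_i\delta n_{i\sigma}^2\le C\mathcal K. \tag{17}$$

This is a lattice form of an inequality of Frank, Lewin, Lieb and Seiringer [16], and we follow their proof.

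The $+-$ blocks are bounded by the Schwarz inequality, as above, with the kernel

$$\big\langle\mathbf 1(\xi^\sigma_k<0<\xi^\sigma_{k+q})/(|\xi^\sigma_k|+|\xi^\sigma_{k+q}|)\big\rangle_k .$$

Its denominator is at most $C|q|$, so Lemma 1 and a dyadic sum bound it uniformly in $q$.

For the $++$ and $--$ blocks we use Rumin's argument [17]. Let $0\le A\le1$ be either block, up to sign, for one spin. Let $\Pi_y$ project on $|\xi^\sigma|>y$. Since $\langle i|1-\Pi_y|i\rangle\le Cy$, the triangle inequality gives

$${\rm Tr}\,|\xi^\sigma|A=\int_0^\infty\!dy\sum_i(\Pi_yA\Pi_y)_{ii}\ge\sum_i\int_0^\infty\!dy\,\big(\sqrt{A_{ii}}-\sqrt{Cy}\big)_+^2=c\sum_iA_{ii}^2 .$$

This proves (17).

Combining (16) and (17), we get $\delta\mathcal E\ge U\mathcal K[\rho_0\ln(h/\Delta_0)-C]\ge U\mathcal K$ for large $C_*$. The same two bounds give $\sum\|\delta\Phi_i\|^2\le CU\mathcal K$. ∎

Tile the sample by squares $\Omega$ of a large fixed side $D$. Call $\Omega$ *rare* if $|\epsilon_{i\sigma}-\bar\epsilon_\sigma|\le1/D$ throughout it. By the law of large numbers, a positive fraction of the squares are rare.

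In a rare square, compare the ground state with the state

$$(1-\mathbf 1_\Omega)R(1-\mathbf 1_\Omega)+\mathbf 1_\Omega S_F\mathbf 1_\Omega .$$

Only $O(D)$ bonds are cut, so minimality gives

$$\sum_{i\in\Omega}[e_i(R)-e_i(S_F)]\le CD. \tag{18}$$

Replacing the site energies in $\Omega$ by $\bar\epsilon_\sigma$ costs another $O(D)$. Now apply Lemma 7 to $\mathbf 1_\Omega R\mathbf 1_\Omega+(1-\mathbf 1_\Omega)S_F(1-\mathbf 1_\Omega)$ on $\mathbb Z^2$. It gives

$$\sum_{i\in\Omega}\|\Phi_i(R)-\Phi_i(S_F)\|^2\le CD .$$

For $|\omega|<v_*$, choose $k$ with $\xi^\uparrow_k=\omega$. Take a normalized wave packet $w$ of momentum $k$ in the upper Nambu component, with a sine envelope vanishing on the boundary of $\Omega$. Since $|w_i|\le C/D$,

$$\|(H(R)-\omega)w\|_2^2\le C/D .$$

Packets in different squares have disjoint supports, and so do their images. By the min-max principle, each rare square supplies an eigenvalue within $CD^{-1/2}$ of $\omega$. Taking $D$ large proves (b).

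For (c), use instead the squares with $|\epsilon_{i\sigma}|\le1/D$. They have positive density for every $V$. Take $W'=0$ and $S=S_0$, for which $\eta$ may be arbitrarily small. The comparison (18), with $S_0$ in place of $S_F$, gives $T(\mathbf 1_\Omega)\le CD$. By Lemma 4, the interior $m$-cells obey

$$\sum_xd_x\le C_2\Delta_0^2D^2/m^2+Cm^2D .$$

Choose first $m$ and then $D$ large. The mean of $|\Delta_i|$ in each such square then exceeds $\Delta_0/2$, which proves (c). ∎

**Discussion:** The window (4) is wide because the gap and the order respond to different measures of the disorder. The gap is set by the worst region in the sample, where a local Zeeman field of order $\Delta_0$ is enough to produce a normal metal. The order is set by the typical value of $\|W\mathbf 1_B\|_*$, which is $V/\sqrt{\Delta_0}$ up to powers of $1/U$. Lemma 7 also confirms the picture of Ref. [4], in which low-energy excitations occupy regions where the pairing is suppressed.

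Part (c) shows that, at fixed chemical potential, no transition in an infinite sample makes the average of $|\Delta_i|$ vanish. The constant $c_2$ can be extremely small, so this does not conflict with the finite-lattice data of Refs. [4,5]. The constant $c_1$ can be equally small, and we do not estimate the shape of the spectral tail.

The theorem has several limits:

- It concerns mean field theory at weak coupling. We have not computed $U_0$ and make no claim at the couplings simulated in Ref. [4].
- The two chemical potentials are equal. The populations are therefore balanced only to the accuracy stated in (a).
- Ground states are minimizers among real states. They solve the full BdG equations, but a complex solution carrying currents might have lower energy. The proof of (b) applies to complex minimizers as well, while that of (a) does not.

**Comparison with Abrikosov-Gorkov theory:** The AG pair-breaking rate is proportional to $\rho_0V^2$, so that theory destroys the order at $V_{\rm AG}\sim\Delta_0^{1/2}$. It closes the gap only when the rate reaches $2e^{-\pi/4}\approx0.91$ of its critical value [3]. Its gapless window therefore spans a factor of about 1.05 in $V$.

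Part (a) establishes order up to the same scale $\Delta_0^{1/2}$, apart from a power of $1/\ln(1/\Delta_0)$. We have not optimized that power. Part (b) closes the gap already at $V=C_*\Delta_0$, far below the AG value. By (2), the proven window spans a factor of at least

$$c\,U^{30}\exp\!\big[1/(2\rho_0U)\big].$$

Throughout it, AG theory predicts a hard gap.

**Conclusion:** Within fully self-consistent BdG theory, spin-dependent disorder produces a gapless superfluid with long-range order in the thermodynamic limit. At weak coupling this phase extends over an exponentially large range of disorder.

Several questions remain. One is the precise location of the gap closing below $C_*\Delta_0$. Another is whether the sign of $\Delta_i$ becomes glassy above the AG scale, where its magnitude survives. A third is whether the coexistence proved here persists when quantum phase fluctuations are included.
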